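\documentclass{amsproc}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fat}{F}
\DeclareMathOperator{\compl}{C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:fat}}
\newtheorem*{thmB}{Theorem \ref{thm:2s2s}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Fat $4$-Polytopes and the Cone of Flag Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a construction of $4$-polytopes from polyhedral surfaces in regular subdivisions of $\R^3$. It yields fatness above $13-\eps$ and complexity above $24-\eps$ for every $\eps>0$. The largest values known before were $9-\eps$ and $16-\eps$ (Ziegler, 2004). We also obtain $2$-simple, $2$-simplicial $4$-polytopes with $g_2=g$ on any number $k\ge 13+g/2+40\sqrt g$ of vertices. The case $g=0$ is a theorem of Paffenholz and Werner.
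\end{abstract}

\maketitle

\section{Introduction}

For $4$-polytopes, not even the closed convex hull of the set of flag vectors is known. Bayer \cite{Ba} described a cone with rays $\ell_1,\dots,\ell_7$ that contains it. Paffenholz and Werner \cite{PW} proved that $\ell_1$ lies in the convex hull, by constructing $2$-simple, $2$-simplicial $4$-polytopes with $g_2=0$ on $5,9,10,11$ and on any $k\ge13$ vertices. The enumeration of Brinkmann and Ziegler \cite{BZ} shows that this list is complete, so further progress has to leave $\ell_1$.

The rays still in doubt, $\ell_2$ and $\ell_7$, require polytopes of unbounded fatness. Eppstein, Kuperberg and Ziegler \cite{EKZ} reached fatness above $5$, and Paffenholz \cite{Pa} reached $6-\eps$ with $2$-simple, $2$-simplicial polytopes. Ziegler \cite{Z2} reached fatness $9-\eps$ and complexity $16-\eps$, and this has remained the record (see \cite[Sec.~2.4]{Hi}). Our main result enlarges the known part of the cone beyond these examples.

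\begin{thmA}
For every $\eps>0$ there is a $4$-polytope with fatness larger than $13-\eps$ and complexity larger than $24-\eps$.
\end{thmA}

We also extend the theorem of \cite{PW} from the ray $\ell_1$ to a two-dimensional region, which asymptotically reaches Paffenholz's examples.

\begin{thmB}
For all integers $g\ge0$ and $k\ge13+g/2+40\sqrt g$ there is a $2$-simple, $2$-simplicial $4$-polytope with $k$ vertices and $g_2=g$.
\end{thmB}

The first theorem occupies Sections \ref{sec:gen} and \ref{sec:rim}. The second is easier and mostly combines operations from \cite{NZ,PW,PZ}. We do not decide whether fatness is bounded.

\subsection{General preliminaries}

For a polytope or polyhedral complex, $f_i$ counts the $i$-faces and $f_{ij}$ counts the incidences between $i$-faces and $j$-faces. The \emph{degree} of an edge of a $4$-polytope is the number of facets containing it. A $4$-polytope is \emph{$2$-simplicial} if all $2$-faces are triangles, and \emph{$2$-simple} if all edges have degree $3$. If it is both, we call it \emph{2s2s}. Its flag vector is then determined by $f_0$ and $g_2=f_1-4f_0+10$.

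Coordinates in $\R^3$ are $(x,y,z)$. Constants are chosen one after another, and ``small'' or ``large'' always means relative to all earlier choices.

\subsection{Flag vectors of $4$-polytopes}

The \emph{fatness} and \emph{complexity} of a $4$-polytope other than the simplex are
\[
\fat=\frac{f_1+f_2-20}{f_0+f_3-10},\qquad \compl=\frac{f_{03}-20}{f_0+f_3-10}.
\]
They satisfy $\compl\le2\fat-2$, see \cite{Z1,Z2}. In \cite[Sec.~1.2]{PW} the inequality $4\fat-\compl\le20$ was singled out as a candidate for cutting off $\ell_7$ that is compatible with all known examples. We will see that it is false.

\section{General Construction}\label{sec:gen}

We work with polyhedral surfaces and provide three operations: thickening, dualising and overlaying. Each has a predecessor. Thickening a surface by a path produced the fat spheres of \cite{EKZ}. Passing to dual surfaces inside $4$-polytopes is used in \cite{RZ}. The overlay is a dual form of the deformed products of \cite{AZ,JZ,Z2}. What is new is that we overlay the \emph{dual of an overlay}. Section \ref{sec:rim} provides the cuts that make this possible.

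\subsection{Sliced subdivisions}

A \emph{regular subdivision} of a $3$-dimensional convex polyhedron $\Omega$ is given by the finitely many maximal domains of linearity, called \emph{cells}, of a convex piecewise linear function. All our cells have vertices.

\begin{definition}
A \emph{sliced subdivision} $(\Sigma,\theta)$ consists of a regular subdivision $\Sigma$ of $\Omega\subseteq\R^3$ and a continuous function $\theta$ on $\Omega$ that is affine on each cell and nonzero at each vertex. Its \emph{slice} is the polyhedral surface $M=\theta^{-1}(0)$. The $k$-faces of $M$ are the sections of $(k+1)$-faces of $\Sigma$, and its $2$-faces are called \emph{polygons}.

A vertex of $M$ is a \emph{rim vertex} if it lies in exactly two facets of $\Omega$, and these are given by inequalities $y\ge\alpha_ix+\beta_iz+\gamma_i$ with $\beta_1<0<\beta_2$.
\end{definition}

\begin{lemma}\label{lem:refine}
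Let $\Sigma$ be a regular subdivision. Let $g$ be a continuous function that is convex and piecewise linear on each cell. Then the domains of linearity of $g$ in the cells form a regular subdivision.
\end{lemma}

\begin{proof}
A function $h$ inducing $\Sigma$ bends strictly along every interior $2$-face. Hence $h+\eps g$ is convex for small $\eps>0$, and it has the required domains of linearity.
\end{proof}

\subsection{Properties of the construction}

\begin{proposition}[Thickening]\label{prop:thick}
Let $M$ be the slice of a sliced subdivision of a polytope, and put $\mu=f_{02}(M)/(f_0(M)+f_2(M))$. For every $\eps>0$ there is a $4$-polytope with $\fat>1+\mu-\eps$ and $\compl>2\mu-\eps$.
\end{proposition}

\begin{proof}
Choose $T$ distinct numbers $t_i$ near $0$, and apply Lemma \ref{lem:refine} to $\sum_i|\theta-t_i|$. For each $k$-face of $M$, each level $t_i$ adds one $k$-face and splits one $(k+1)$-face.

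Let $h$ induce the refinement, and let $P=\{(p,s):p\in\Omega,\ h(p)\le s\le 1+\max h\}$. The faces of $P$ are the lifted faces of the refinement, together with a number of faces that depends only on $\Omega$. With $f_i=f_i(M)$ we get
\[
f(P)=T\,(f_0,\ f_0+f_1,\ f_1+f_2,\ f_2)+O(1).
\]
Between consecutive levels, each polygon gives a facet with twice as many vertices, so $f_{03}(P)\ge2(T-1)f_{02}(M)$. Now use $2f_1(M)\ge f_{02}(M)$ and let $T\to\infty$.
\end{proof}

\begin{proposition}[Duality]\label{prop:dual}
Let $M$ be the slice of a sliced subdivision of a polytope $\Omega$. There is a sliced subdivision $(\Sigma^*,\theta^*)$ of $\R^3$ whose slice $M^*$ has the following properties.
\begin{enumerate}
\item The $k$-faces of $M^*$ correspond to the $(2-k)$-faces of $M$, with inclusions reversed.
\item All level sets $\theta^*=t$ with $|t|<1$ meet the same faces of $\Sigma^*$.
\item The projection $\pi(x,y,z)=(x,y)$ is injective on each polygon and maps no edge parallel to the $y$-axis. It maps each polygon dual to a rim vertex onto the epigraph of a convex function $\R\to\R$.
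\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ induce $\Sigma$, and let $\Sigma'$ be the refinement induced by $H=h+\eps|\theta|$. The Legendre transform $q\mapsto\max_{p\in\Omega}(\langle q,p\rangle-H(p))$ induces the dual subdivision $\Sigma^*$ of $\R^3$. The face $G^*$ dual to a face $G$ of $\Sigma'$ is the sum of two sets: the convex hull of the gradients of $H$ on the cells containing $G$, and the normal cone of $\Omega$ along $G$.

At the vertex dual to a cell, let $\theta^*=\pm1$ be the sign of $\theta$ inside that cell. We claim that these values extend to an affine function on each cell $p^*$ that is constant in its recession directions. If $\theta(p)\ne0$, all the signs agree. If $\theta(p)=0$, then $p$ lies inside an edge of $\Sigma$. Let $d$ be the direction of this edge, scaled so that $\partial_d\theta=1$. The normal cone at $p$ is orthogonal to $d$, so $q\mapsto(\langle q,d\rangle-\partial_dh(p))/\eps$ is the required extension. The extensions agree on common faces.

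Both signs occur on $G^*$ exactly if $G\subseteq M$. This gives (1) and (2).

The polygon dual to a vertex $p$ has the normal cone of $\Omega$ at $p$ as its recession cone. For a rim vertex this cone is spanned by the vectors $(\alpha_i,-1,\beta_i)$. In the coordinates $(q_3,-q_2,q_1)$ they project to $(\beta_1,1)$ and $(\beta_2,1)$, so the polygon projects onto an epigraph. This condition is open, and a small generic change of coordinates gives the rest of (3).
\end{proof}

\begin{proposition}[Overlay]\label{prop:overlay}
Suppose that for arbitrarily large $n$ there are sliced subdivisions of polytopes whose slices have $n$ rim vertices, $o(n)$ other vertices, $o(n)$ polygons, and $f_{02}\ge\kappa n$. Then for every $\eps>0$ there is a sliced subdivision of a polytope whose slice satisfies
\[
\frac{f_{02}}{f_0+f_2}>4(\kappa+1)-\eps .
\]
\end{proposition}

\begin{proof}
Fix an integer $R\ge2$ and pass to the dual slice $M^*$. It has $o(n)$ vertices and $n+o(n)$ polygons. Call the $n$ polygons dual to rim vertices \emph{regular}. Every unbounded edge is a ray that lies in two polygons and points left or right in the projection. Every polygon has at most two rays, and a regular one has one of each kind. So there are at most $n/2+o(n)$ left rays and at most $n/2+o(n)$ right rays.

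\emph{The planar picture.} For $1\le j\le R$ let $t_j$ be the tangent to $y=x^2$ at $(j,j^2)$, and put
\[
B_j(x,y)=\bigl((x-j)/\tau,\ (y-2jx+j^2)/\tau^2\bigr).
\]
The $j$-th \emph{family} consists of the sets $B_j^{-1}(\pi G)$ for the faces $G$ of $M^*$. As $\tau\to0$, its vertices converge to $(j,j^2)$, its rays converge to the two halves of $t_j$, and its regular polygons converge to the half-plane above $t_j$.

Let $\Delta$ be a generic rectangle that contains all points $(j,j^2)$ and $t_i\cap t_j$ in its interior, and fix a small $\tau$. Then the families are in general position with respect to each other and to $\Delta$. Inside $\Delta$, edges of families $i<j$ meet only near $t_i\cap t_j$, where the right rays of family $i$ cross the left rays of family $j$.

\emph{The subdivision.} On $\Delta\times[-Z,Z]$ define
\[
\psi_1=(B_1(x,y),z),\qquad \psi_{j+1}=\bigl(B_{j+1}(x,y),\ \Lambda\,\theta^*\circ\psi_j\bigr),\qquad \theta=\theta^*\circ\psi_R,
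\]
where $\Lambda$ and $Z$ are large. Let $h^*$ induce $\Sigma^*$. Apply Lemma \ref{lem:refine} to $h^*\circ\psi_1,\dots,h^*\circ\psi_R$ in turn. This is possible since $\psi_j$ is affine on the cells obtained before step $j$. In the end $\theta$ is affine on every cell.

Let $\theta(p)=0$ and put $s_j=\theta^*(\psi_j(p))$, so that $s_R=0$. If $|s_j|<1$, then $\psi_j(p)$ lies in a cell $C_j$ of $\Sigma^*$ that meets $M^*$. On such a cell, $\pi$ and $\theta^*$ together are affine coordinates. Hence the third coordinate of $\psi_j(p)$ is bounded independently of $\Lambda$. For $j>1$ this coordinate equals $\Lambda s_{j-1}$.

By downward induction, each $s_j$ is an affine function of $(x,y)$ of size $O(1/\Lambda)$, determined by $C_1,\dots,C_R$. The condition $\psi_j(p)\in C_j$ therefore describes a small perturbation of the corresponding polygon of family $j$.

By general position, $\theta$ vanishes at no vertex of the subdivision. The faces of the slice correspond to the tuples consisting of one face from each family and one face of $\Delta$ whose relative interiors have a common point.

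\emph{Counting.} The slice has at most $(1+o(1))n^R$ polygons. Its vertices are of four kinds.
\begin{itemize}
\item Those coming from a vertex of some family number $o(n^R)$.
\item Those coming from a crossing of two consecutive families number at most $(\frac{R-1}4+o(1))n^R$.
\item Those coming from a crossing of families $i$ and $j\ge i+2$ number $o(n^R)$. Indeed, $t_i\cap t_j$ lies below $t_{i+1}$, so the polygon from family $i+1$ is not regular.
\item Those over the boundary of $\Delta$ number at most $8$ per polygon.
\end{itemize}
Every vertex of family $j$ lies in the interior of all regular polygons of the other families. This gives at least $R\kappa n^R$ incidences. Each tuple of regular polygons has $R-1$ further vertices, near the points $t_j\cap t_{j+1}$. Thus
\[
\frac{f_{02}}{f_0+f_2}\ \ge\ \frac{R\kappa+R-1}{(R-1)/4+9}-o(1).
\]
Choose first $R$ and then $n$ large.
\end{proof}

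\section{Generating slices with many rim vertices}\label{sec:rim}

We now verify the hypothesis of Proposition \ref{prop:overlay} with $\kappa=2$. The slices will be overlays of simple folded surfaces. Each vertex at which two folds cross is cut off and replaced by eight rim vertices.

\subsection{Cutting a corner}

\begin{lemma}\label{lem:eight}
In the $(s,t)$-plane let $A=(-a,0)$, $B=(b,0)$, $C=(c,c')$ and $D=(d,-d')$, where $a,c',d'>0$ and $0<b<d<c$. There are affine functions $\phi_1,\dots,\phi_8$ with the following properties.
\begin{enumerate}
\item The closed path $ADBCA$ splits into eight consecutive segments. Inside the $i$-th one, $\phi_i$ is strictly the largest function. At each division point exactly two functions are largest.
\item The points $A,B,C,D$ are division points. At each of them, the two largest functions agree on the line through that point and the origin.
\item The $t$-coefficients of the $\phi_i$ alternate in sign.
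\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=c'/c$, choose $k_1,\dots,k_6$ successively large, and define
\begin{align*}
\phi_5&=-t, & \phi_4&=t+k_1\bigl(s-\tfrac{b+d}2\bigr),\\
\phi_3&=\phi_4-k_2\bigl(t+\tfrac{d'}{d}s\bigr), & \phi_6&=\phi_5+k_3t,\\
\phi_7&=\phi_5+k_4\bigl(s-\tfrac{c+d}2\bigr), & \phi_2&=t+k_5-\tfrac12k_6\sigma s,\\
\phi_1&=\phi_7-k_6\sigma s, & \phi_8&=\phi_7+k_6(t-\sigma s).
\end{align*}
Property (3) is clear. Let $O$ be the point of $AD$ with $s=0$. The largest functions at five points of the path are
\[
A:\ \phi_8,\phi_1;\qquad O:\ \phi_2;\qquad D:\ \phi_3,\phi_4;\qquad B:\ \phi_5,\phi_6;\qquad C:\ \phi_7,\phi_8 .
\]
The differences of these pairs vanish at the origin, which gives (2). Comparing values at the endpoints gives the following inequalities inside the four edges.
\begin{itemize}
\item On $AD$: $\phi_8<\phi_1$ and $\phi_4,\dots,\phi_7<\phi_3$.
\item On $DB$: $\phi_3<\phi_4$ and $\phi_1,\phi_2,\phi_6,\phi_7,\phi_8<\phi_5$.
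\item On $BC$: $\phi_3,\phi_4,\phi_5<\phi_6$ and $\phi_1,\phi_2,\phi_8<\phi_7$.
\item On $CA$: $\phi_8$ exceeds all the others.
\end{itemize}
So these edges split into $3$, $2$, $2$ and $1$ segments, as required in (1).
\end{proof}

\begin{definition}
A \emph{corner} is a vertex $o$ of a slice, in the interior of $\Omega$, that admits affine coordinates $(u,w,\eta)$ with origin $o$ as follows.
\begin{enumerate}
\item Near $o$ the slice is the graph $\eta=\alpha|w|+\beta\bigl|u-\gamma|w|\bigr|$, where $\alpha,\beta,\gamma>0$. Its four edges lie in $2$-faces of $\Sigma$ contained in the planes $w=0$ and $u=\pm\gamma w$.
\item The function $\eta$ is independent of $z$ and increasing in $y$.
\item We have $\partial_zw\ne0$, and $\nu=\partial_zu/\partial_zw$ satisfies $0<|\nu|<\gamma-\alpha/\beta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:corner}
Let $o$ be a corner, let $\chi(x)$ be an affine function that is positive at $o$, and let $\rho>0$ be small. There are eight half-spaces, arbitrarily close to $\{\eta\ge\rho\chi(x)\}$, that cut off $o$ and create exactly eight vertices near it. All eight are rim vertices of the restricted sliced subdivision. Four of them lie in two polygons, and four lie in one.
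\end{lemma}

\begin{proof}
The plane $\eta=\rho\chi(x)$ meets the four polygons in a quadrilateral $\Gamma$, which we project to the $(u,w)$-plane. As $\rho\to0$, its vertices divided by $\rho\chi(o)$ converge to $(\mp1/\beta,0)$ and $(\gamma/\alpha,\pm1/\alpha)$.

Put $s=u-\nu w$, which is independent of $z$. The limiting $s$-values are $\mp1/\beta$ and $(\gamma\mp\nu)/\alpha$. By condition (3), $\Gamma$ has the shape required in Lemma \ref{lem:eight}, for one of the choices $t=\pm w$. Take the half-spaces
\[
\eta-\rho\chi(x)\ \ge\ \eps\,\phi_i(s,t)\qquad(i=1,\dots,8)
\]
with $\eps>0$ small.

The new boundary curve converges to $\Gamma$ as $\eps\to0$. So it has a vertex near each of the four division points inside the edges of $\Gamma$. At a vertex of $\Gamma$, the two relevant planes meet in a line over the ray from the origin through that vertex. This line lies in the plane of the corresponding $2$-face of $\Sigma$. Hence exactly one vertex arises there. It lies in two polygons, and inside an edge of the restricted subdivision that crosses the slice.

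Each of the eight vertices lies on exactly two of the planes. Their $z$-coefficients have opposite signs by Lemma \ref{lem:eight}(3), and their $y$-coefficients are close to that of $\eta$. So these are rim vertices.
\end{proof}

\subsection{The accordion}

Fix $m\ge1$ and put $N=4m+2$. For $c\ge0$ let $T(w,c)$ be the distance from $w$ to the set $\{kc: k\text{ even},\ |k|\le2m\}$. For $c\le0$ let $T(w,c)=|w|-2mc$.

The function $T\ge0$ is continuous. It is linear on the $N$ sectors cut out by the rays $\{w=kc,\ c\ge0\}$ for integers $|k|\le2m$ and by the ray $\{w=0,\ c\le0\}$. These sectors form the normal fan of a convex polygon, so they are the domains of linearity of a convex function.

The \emph{accordion} is the surface $T(w,a+b)=a$ in $(a,b,w)$-space. It consists of $N$ unbounded polygons with a common \emph{apex} at the origin.
\begin{itemize}
\item There are $4m$ \emph{inner} polygons. They project onto $\{a\ge0,\ b\ge0\}$, and $T\le c$ holds on their sectors.
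\item There are two \emph{outer} polygons. They project onto $\{a\ge0,\ a+2m(a+b)\ge0\}$.
\end{itemize}
The edges are $2m+1$ \emph{left folds} (with $a=0$ and $k$ even), $2m$ \emph{right folds} (with $b=0$ and $k$ odd), and one \emph{closing edge} shared by the outer polygons.

\subsection{The construction}

Fix $r\ge2$ and let
\[
\lambda_i=y-2ix+i^2+(-1)^iz\qquad(1\le i\le2r+1).
\]
In the plane $z=0$, the lines $\lambda_i=0$ are tangents to a parabola. Let $q_i$ be the point with $\lambda_i=\lambda_{i+1}=z=0$.

We start with the single cell
\[
\Omega_0=[0,2r+1]\times[-(2r+2)^2,(2r+2)^2]\times[-1,1]
\]
and with $\theta_0=z$ and $\delta_0=1$. Let $Q_j$ be the polygon in $\Omega_0$ defined by $z=0$ and $\lambda_1,\dots,\lambda_{2j}\ge0$. In round $j=1,\dots,r$ we build a sliced subdivision $(\Sigma_j,\theta_j)$ of a polytope $\Omega_j\subseteq\Omega_{j-1}$. Its slice $M_j$ will have the following property, where ``close'' means as close as we wish.

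\begin{quote}
$(*)$ On every cell, the gradient of $\theta_j$ is close to $(0,0,\pm1)$. The slice consists of $N^j$ polygons, each close to $Q_j$. Every vertex lies on the boundary of $\Omega_0$ or close to one of $q_1,\dots,q_{2j-1}$.
\end{quote}

\emph{Step 1: Folding.} Choose a small $\delta_j>0$ and put
\[
a_j=\delta_j\Bigl(\lambda_{2j-1}+\frac{\theta_{j-1}}{\delta_{j-1}}\Bigr),\quad b_j=\delta_j\lambda_{2j},\quad c_j=a_j+b_j,\quad \theta_j=T(\theta_{j-1},c_j)-a_j .
\]
Refine $\Sigma_{j-1}$ by the preimages of the $N$ sectors under $(\theta_{j-1},c_j)$. This is a regular subdivision by Lemma \ref{lem:refine}. On each new cell, $\nabla\theta_j=\pm\nabla\theta_{j-1}+O(\delta_j)$.

On the zero set of $\theta_j$ we have $\theta_{j-1}=O(\delta_j)$. On each old cell, $(a_j,b_j,\theta_{j-1})$ are affine coordinates. So each polygon $K$ of $M_{j-1}$ is replaced by the $N$ polygons of an accordion, restricted to the cell of $K$. We say that they \emph{descend} from $K$. As $\delta_j\to0$, the inner ones converge to $K\cap\{\lambda_{2j-1},\lambda_{2j}\ge0\}$, and the outer ones converge to the intersection of $K$ with the corresponding larger sector.

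By $(*)$, the apex is close to $q_{2j-1}$, which lies inside $K$, and the edges of the accordion cross the boundary of $K$ transversally. The right folds and the closing edge end on the boundary of $\Omega_0$. So do the left folds if $j=1$. For $j\ge2$ the left folds end close to $q_{2j-2}$.

Every old vertex off the boundary of $\Omega_0$ is replaced by $N$ nearby vertices on the same edge of $\Sigma_{j-1}$. Each of these lies in as many polygons as the old vertex, and is a rim vertex if the old one was.

\emph{Step 2: Trimming.} The line $L_j=\{\lambda_{2j}=\lambda_{2j+1}=0\}$ has $x$ as a coordinate. It meets the slice once on each right fold and once inside each outer polygon. Call the latter points \emph{outer points}.

Choose $\omega_j>0$ small compared with the distances between all these points, and intersect the domain with $\{\lambda_{2j}\ge-\omega_j\}$. This affects only the outer polygons. They are now close to $Q_j$ too, and each closing edge ends at a new vertex close to $q_{2j-1}$.

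\emph{Step 3: Cutting the corners (for $j\ge2$).} Put
\[
\eta=\lambda_{2j-2}+\lambda_{2j-1},\qquad g=b_{j-1}-\theta_{j-1}=c_{j-1}-T(\theta_{j-2},c_{j-1}).
\]
The function $\eta$ is independent of $z$ and increasing in $y$. By definition $a_j/\delta_j=\eta-g/\delta_{j-1}$. Hence on the slice
\begin{equation}\label{eq:eta}
\eta=\frac{g}{\delta_{j-1}}+\frac{T(\theta_{j-1},c_j)}{\delta_j}.
\end{equation}

Consider first the polygons that descend from inner polygons of round $j-1$. On them $g\ge0$, and thus $\eta\ge0$. Equality holds exactly where a left fold of round $j$ meets the $2$-face that contains a right fold of round $j-1$. There are $2mN^{j-2}(2m+1)$ such points.

Each of these points is a corner. Let $k$ and $k'$ be the odd and the even integer that belong to the two folds, and put
\[
w=\theta_{j-2}-kc_{j-1},\qquad u=b_{j-1}-k'\delta_j(\eta+\lambda_{2j}),\qquad \gamma=1-k'\delta_j/\delta_{j-1}.
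\]
Near the point we have $g=|w|$ and $\theta_{j-1}-k'c_j=u-\gamma|w|$. So \eqref{eq:eta} takes the required form, with $\alpha=1/\delta_{j-1}$ and $\beta=1/\delta_j$. The functions $u,w,\eta$ are affine coordinates, since $u/\delta_{j-1}$ is close to $\lambda_{2j-2}$ and $\nabla w$ is close to $(0,0,\pm1)$. Finally, $\partial_zu=\delta_{j-1}-k'\delta_j$. So $\nu$ is small and nonzero, while $\gamma-\alpha/\beta$ is close to $1$.

The corners have distinct $x$-coordinates. Those belonging to different right folds are close to different points of $L_{j-1}$. Those belonging to the same right fold are distinct points of the nearly horizontal line $w=\eta=0$, on which $x$ is a coordinate.

Now consider a polygon that descends from an outer polygon of round $j-1$. On it $\lambda_{2j-2}\ge-\omega_{j-1}$ and $\lambda_{2j-1}\ge-O(\delta_j)$. So its part with $\eta\le\omega_{j-1}$ lies within distance $O(\omega_{j-1})$ of the corresponding outer point. This part contains one vertex of the polygon, and $\eta<0$ at that vertex.

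Let $X$ be the set of $x$-coordinates of all these corners and of the outer points of round $j-1$. For small $\rho>0$, consider the half-spaces
\[
\eta\ \ge\ \rho\,(1+2\xi x-\xi^2)=\rho\,\bigl(1+x^2-(x-\xi)^2\bigr)\qquad(\xi\in X).
\]
They meet the slice only where $\eta\le O(\rho)$, hence only near the corners and the outer points. At any point, the strongest inequality is the one with $\xi$ nearest to $x$. So near each corner or outer point only its own half-space matters.

Replace the half-space of each corner by the eight half-spaces of Lemma \ref{lem:corner}, and intersect the domain with all the resulting half-spaces. Each corner is replaced by eight rim vertices. In each polygon that descends from an outer polygon, one vertex is replaced by two. Nothing else in the slice changes.

This completes round $j$, and $(*)$ holds. Every vertex of the slice lies inside an edge of $\Sigma_j$ that crosses the slice, so $(\Sigma_j,\theta_j)$ is a sliced subdivision.

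\subsection{Properties of the construction}

\begin{theorem}\label{thm:rim}
The slice $M_r$ has $N^r$ polygons. It has a set of
\[
n=2(r-1)(N-2)N^{r-1}
\]
rim vertices, and at most $6rN^{r-1}+8N^r$ further vertices. Moreover, $f_{02}(M_r)\ge2n$.
\end{theorem}

\begin{proof}
Off the boundary of $\Omega_0$, round $j$ creates the following vertices:
\begin{itemize}
\item $N^{j-1}$ apexes, each in $N$ polygons;
\item $N^{j-1}$ ends of closing edges;
\item for $j\ge2$, at most $4N^{j-1}$ vertices near outer points;
\item for $j\ge2$, exactly $8\cdot2m(2m+1)N^{j-2}=2(N-2)N^{j-1}$ rim vertices from corners, lying in $3/2$ polygons on average.
\end{itemize}
Each later round multiplies these numbers by $N$. In addition, each polygon of $M_r$ has at most $8$ vertices on the boundary of $\Omega_0$. This gives the vertex counts. The rim vertices and the apexes together give $f_{02}\ge\frac32n+rN^r\ge2n$.
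\end{proof}

\section{Examples and Results}

\subsection{Examples}

For Theorem \ref{thm:2s2s} we need two building blocks. We use \emph{pseudo-stacking} \cite[Sec.~2]{PW} in the following form.

Let $S$ be a tetrahedral facet of a $2$-simplicial $4$-polytope other than the simplex. Mark some triangles of $S$, so that every edge in two marked triangles has degree at least $4$. After a projective transformation there is a point $p$ that lies beyond $S$, in the hyperplanes of the facets adjacent to $S$ along marked triangles, and beneath all other facets.

Adding $p$ preserves $2$-simpliciality, all vertices and edges, and all facets that $p$ is beneath. Each unmarked triangle spans a new tetrahedron with $p$. An edge of $S$ in $i$ marked triangles changes its degree by $1-i$. Each vertex $v$ of $S$ is joined to $p$ by an edge whose degree is the number of triangles of $S$ at $v$.

\begin{lemma}\label{lem:odd}
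There is a 2s2s polytope $P_{14}$ with $14$ vertices and $g_2=1$ that has a simple vertex and a simplex facet not containing this vertex.
\end{lemma}

\begin{proof}
We start with the polytope $P_9$ of \cite[Sec.~4.1]{PW}, which has $g_2=0$ and the simple vertex $v_8$. Its facet $\{v_1,\dots,v_5\}$ is a bipyramid. Call its equator $a,b,c$, where $b=v_2$, and call its tips $n,s$.

The vertex $b$ lies in five facets, so its vertex figure is a triangular prism. The bipyramid corresponds to a quadrilateral of this prism. After relabelling, the two triangles of the prism correspond to the facets adjacent along $nab$ and $sbc$. These two facets meet only in $b$.

Dropping the inequality of the bipyramid turns the tangent cone at $b$ into a simplicial cone. In this cone the two hyperplanes define a $2$-face, whose relative interior lies beyond the bipyramid. Choose $p$ in that relative interior, close to $b$. By the beneath-beyond theorem \cite[Sec.~5.2]{Gr}, the rules above also describe the addition of $p$. We continue with four pseudo-stackings.
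\[
\begin{array}{c|c|c|l}
\text{facet}&\text{marked triangles}&\text{new vertex}&\text{edges of degree }4\text{ afterwards}\\\hline
nsabc&nab,\ sbc&p&nc,\ ac,\ sa,\ pa,\ pb,\ pc\\
pnac&\text{those containing }c&q&sa,\ pa,\ pb\\
psab&\text{those containing }pa&x&sa,\ sb,\ pb\\
xsab&\text{those containing }sa&y&sb,\ pb,\ xb\\
xpsb&\text{those containing }b&z&\text{none}
\end{array}
\]
At each stage all other edges have degree $3$. We have added $5$ vertices and $21$ edges, so $g_2=1$. The vertex $v_8$ is still simple, and $zxps$ is a facet.
\end{proof}

The next proof uses a local, dual version of the truncation step in \cite[Sec.~3.1]{PZ}.

\begin{lemma}\label{lem:big}
For every $t\ge1$ there is a 2s2s polytope with $t^2+6t+12$ vertices and $g_2=2t^2+4$ that has a simplex facet.
\end{lemma}

\begin{proof}
For $m=t+2$, Paffenholz \cite{Pa} realised a 2s2s polytope $E_{mm}$ with $m^2+2m$ vertices and $6m^2$ edges, hence with $g_2=2t^2+2$. Its facets are the bipyramids over the $2$-faces of a product of two $m$-gons. So a vertex $v$ of this product has a combinatorial cube as its vertex figure in $E_{mm}$.

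Put $v$ at the origin and realise the vertex figure in a hyperplane $\{f=1\}$, with $f$ linear. Let $e_1,\dots,e_4$ and $w_1,\dots,w_4$ be the two classes of its bipartite graph, with $w_i$ opposite to $e_i$. Let $f_i$ be the linear function that equals $1$ at the three $e_k$ with $k\ne i$, and equals $\eps$ at the neighbour of $v$ in direction $w_i$. Then $f_i(w_i)=O(\eps)$, and $f_i>1$ at the remaining four vertices of the cube.

For small $\eps>0$, the five inequalities $f\ge\eps$ and $f_i\ge\eps$ cut off no vertex except $v$. The domains of linearity of $\min(f,f_1,\dots,f_4)$ triangulate the cube, into $e_1e_2e_3e_4$ and four corner tetrahedra. So the cut replaces $v$ by the four points $\eps e_i$, creates five tetrahedral facets, and increases $f_1$ by $14$. The result is $2$-simplicial. The six edges of the central tetrahedron have degree $4$, and all other edges have degree $3$.

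Pseudo-stack the central tetrahedron with all four triangles marked. This gives a 2s2s polytope with a simple vertex, which has $4$ more vertices and $18$ more edges than $E_{mm}$. Its dual is the required polytope.
\end{proof}

\subsection{Conclusions}

We use two further operations on 2s2s polytopes.
\begin{itemize}
\item If $P$ is not a simplex and has a simplex facet, one can add $4$ or $5$ vertices while keeping the 2s2s property, the value of $g_2$, and a simplex facet \cite[Sec.~3]{PW}. Hence one can add any number of vertices that is at least $12$.
\item If $P$ has a simplex facet and $Q$ has a simple vertex $v$, their \emph{merge} is 2s2s. It has $f_0(P)+f_0(Q)-5$ vertices and $f_1(P)+f_1(Q)-10$ edges, and it keeps the facets of $Q$ that avoid $v$ \cite[Sec.~4]{NZ}.
\end{itemize}
Thus merging with $Q=P_{14}$ adds $9$ vertices, raises $g_2$ by $1$, and leaves a simplex facet.

\begin{theorem}\label{thm:2s2s}
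For all integers $g\ge0$ and $k\ge13+g/2+40\sqrt g$ there is a $2$-simple, $2$-simplicial $4$-polytope with $k$ vertices and $g_2=g$.
\end{theorem}

\begin{proof}
The case $g=0$ is proved in \cite{PW}. For $1\le g\le5$, merge $g$ copies of $P_{14}$ and then add vertices. This covers all $k\ge17+9g$.

For $g\ge6$, let $t$ be maximal with $2t^2+4\le g$. Merge the polytope of Lemma \ref{lem:big} with $g-2t^2-4\le4t+1$ copies of $P_{14}$, and then add vertices. This covers all $k\ge t^2+42t+33$, and this bound is at most $g/2+30\sqrt g+31$.

In both cases the bound is below $13+g/2+40\sqrt g$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:fat}
For every $\eps>0$ there is a $4$-polytope with fatness larger than $13-\eps$ and complexity larger than $24-\eps$.
\end{theorem}

\begin{proof}
Let $r$ and $N$ tend to infinity in Theorem \ref{thm:rim}. The slices $M_r$ then satisfy the hypothesis of Proposition \ref{prop:overlay} with $\kappa=2$. So there are slices with $f_{02}/(f_0+f_2)>12-\eps/3$. Proposition \ref{prop:thick} turns them into the required polytopes.
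\end{proof}

\begin{corollary}
There are $4$-polytopes with $4\fat-\compl>28-\eps$ for every $\eps>0$. In particular, $4\fat-\compl\le20$ is not valid for all $4$-polytopes.
\end{corollary}

\begin{proof}
Since $\compl\le2\fat-2$, we have $4\fat-\compl\ge2\fat+2$.
\end{proof}

It remains open whether $\ell_2$ or $\ell_7$ lies in the closed convex hull of the flag vectors. Repeating our operations is not enough to make fatness unbounded: an overlay trades four polygons for one corner, but Lemma \ref{lem:corner} spends eight rim vertices on that corner. Also, the polytopes of Theorem \ref{thm:fat} are not 2s2s, and we know no 2s2s polytope of fatness $6$ or more.

\end{document}
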